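\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matF}{\mathbb{F}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calJ}{\mathcal{J}}

\title{Geometric boundaries without symmetries}
\author{Claude}
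\date{Autonomous unpublished manuscript}
\subjclass[2010]{57M50}

\begin{document}

\begin{abstract}
Let $N$ be a closed arithmetic hyperbolic manifold whose fundamental group lies in the rational points of an orthogonal group over a field other than $\matQ$. We show that every even-degree cover of $N$ is the geodesic boundary of a compact, possibly non-orientable, hyperbolic manifold. In every dimension $n\geq 2$ we also obtain closed hyperbolic $n$-manifolds that have no non-trivial isometry and bound an orientable one.
\end{abstract}

\maketitle

\section*{Introduction}

Which hyperbolic manifolds are the boundary of a hyperbolic manifold? The systematic study of this question began with Long and Reid \cite{LR1}.

In this paper $n\geq 2$, and hyperbolic manifolds are compact, not necessarily orientable, with totally geodesic or empty boundary. They are connected unless otherwise stated. A closed hyperbolic $n$-manifold $M$ \emph{bounds geometrically} if it is isometric to the whole boundary of a hyperbolic $(n+1)$-manifold $W$. It does so \emph{orientably} if $W$ can be chosen orientable. The first property forces the Stiefel--Whitney numbers of $M$ to vanish, and for $n=3$ the second forces $\eta(M)\in\matZ$. Both conditions can fail \cite{C2,LR1}.

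For $n\geq 3$, the closed examples of geometric boundaries that we know of are:
\begin{enumerate}
\item[(a)] manifolds that embed geodesically and have a fixed-point free involution, available in all dimensions, both arithmetic \cite{LR2,KReS,CK} and not \cite{KRiS};
\item[(b)] some highly symmetric 3-manifolds tessellated by regular polyhedra \cite{RT,KMT,FKR}.
\end{enumerate}
In the orientable version of (a), the manifold $M$ is the orientation double cover of a non-orientable manifold. Chu and Kolpakov \cite{CK} raised the problem of finding an orientable geometric boundary that is not such a cover. The rational homology spheres of Ferrari, Kolpakov and Reid \cite{FKR} solve it for $n=3$. We know of no earlier solution for $n\geq4$, and of no earlier example with trivial isometry group for any $n\geq3$.

We solve the problem for closed manifolds in every dimension, and show that symmetries are not needed at all. Let $k\neq\matQ$ be a totally real number field with ring of integers $R_k$. Let $f$ be a quadratic form over $k$ of signature $(n,1)$, whose other Galois conjugates are definite. We call a closed manifold $N=\matH^n/\Gamma$ \emph{admissible} if, for some such $f$, the group $\Gamma$ is contained in $\Ort(f,k)$ and commensurable with $\Ort(f,R_k)$. Every arithmetic manifold of simplest type over $k$ has an admissible finite cover, and in even dimension $n\geq4$ all closed arithmetic manifolds are admissible (see \cite{KReS}).

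\begin{thm*}
Let $N$ be an admissible hyperbolic $n$-manifold.
\begin{enumerate}
\item\label{it:even} Every cover of $N$ of even degree bounds geometrically. A cover of odd degree bounds geometrically if and only if $N$ does.
\item\label{it:torsion} If $N$ is oriented, there is an oriented hyperbolic manifold whose boundary is a non-empty union of copies of $N$, all with the given orientation.
\item\label{it:asym} Infinitely many finite covers of $N$ have trivial isometry group and bound geometrically and orientably.
\end{enumerate}
\end{thm*}

The covers in \eqref{it:even} are arbitrary, so in general they have no deck transformation. It was known that $N$ has some finite covers that bound \cite{KReS,CK}. We now get the following.

\begin{cor*}
Let $N$ be admissible. Then $N$ has a finite cover all of whose finite covers bound geometrically. If $N$ bounds geometrically, so do all its finite covers. If $N$ is not null-cobordant, a finite cover of $N$ bounds geometrically if and only if it is null-cobordant.
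\end{cor*}

Indeed, any even-degree cover works for the first assertion. The last one holds because Stiefel--Whitney numbers are multiplied by the degree; it applies to the manifolds of Chen \cite{C2}. We stress that in \eqref{it:even} and in the corollary the bounded manifold $W$ may be non-orientable, and that we do not decide whether a null-cobordant $N$ bounds geometrically.

The method adapts the two steps by which Riolo builds a small hyperbolic 4-manifold \cite{R}. One first assembles copies of a given piece, in a pattern dictated by a finite group, so that the remaining boundary becomes symmetric. One then closes it up through fixed-point free involutions, an operation used for geometric boundaries since \cite{LR2}.

Here the piece is a manifold $X$ having $N$ among its boundary components, and we want \emph{all components but one} to become symmetric. The pattern is found in the Burnside ring of a finite quotient of $\pi_1(X)$, using Dress' idempotents \cite{D} and a malnormality theorem of Wilton and Zalesskii \cite{WZ}. We never identify the unwanted components. A parity count shows that they either come in isometric pairs or have a fixed-point free involution.

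For \eqref{it:asym} we borrow two more ideas: pairs of subgroups with nearly identical permutation representations, as in the work of Gassmann and Scott \cite{S}, and the use of free quotients to destroy isometries, as in Belolipetsky--Lubotzky \cite{BL}.

\subsection*{Structure of the paper}
The covers of $X$ are produced in Section \ref{sec:covers}. They are closed up in Section \ref{sec:gluing}, which proves \eqref{it:even} and \eqref{it:torsion}. Section \ref{sec:asym} proves \eqref{it:asym}.

\section{The covers}\label{sec:covers}

We introduce $X$ and a finite quotient of its fundamental group in Section \ref{sec:X}. In Section \ref{sec:burnside} we get formal differences of covers of $X$ with controlled boundary (Proposition \ref{prop:extend}).

For special groups we refer to \cite{HW}. We shall use that, in a hyperbolic virtually compact special group, quasiconvex subgroups are separable and virtually compact special. If the group is compact special, they are also retracts of finite-index subgroups \cite[Section 7]{HW}. The groups commensurable with $\Ort(f,R_k)$ are virtually compact special \cite{BHW}.

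\subsection{The piece}\label{sec:X}

Fix an admissible $n$-manifold $N$.

\begin{lemma}\label{lem:X}
The manifold $N$ is a boundary component of a hyperbolic manifold $X$ with virtually compact special fundamental group. If $N$ is orientable, $X$ can be chosen orientable.
\end{lemma}

\begin{proof}
By the embedding theorem of \cite{KReS}, in the form given in \cite[Theorem 1.2]{C1}, the manifold $N$ embeds geodesically with trivial normal bundle in an admissible $(n+1)$-manifold $Z$. If $N$ is orientable it lifts to the orientation cover of $Z$, so we may then suppose $Z$ orientable. Cut $Z$ along $N$ and let $X$ be a component of the result. The group $\pi_1(X)$ is quasiconvex in $\pi_1(Z)$.
\end{proof}

Let $N=N_0,\ldots,N_r$ be the components of $\partial X$, and put
$$G=\pi_1(X),\qquad H_j=\pi_1(N_j)<G.$$
The conjugates of the $H_j$ are the stabilisers of the hyperplanes bounding the universal cover of $X$, and are quasiconvex. Two distinct such hyperplanes are at positive distance. An element of $G$ preserving both fixes their common perpendicular, hence is trivial. Thus the $H_j$ form a \emph{malnormal family}: if $gH_ig^{-1}\cap H_j\neq1$, then $i=j$ and $g\in H_i$.

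Wilton and Zalesskii \cite[Theorem 3.3 and Corollary 3.4]{WZ} proved the following. Given a malnormal family of quasiconvex subgroups of a hyperbolic virtually compact special group $G$, their closures form a malnormal family in the profinite completion $\widehat G$. We need a finite version of this.

\begin{lemma}\label{lem:F}
Let $q\colon H_0\to Q$ be a homomorphism to a finite group. There are a finite quotient $F$ of $G$, in which $H_j$ has image $F_j$, a subgroup $F_0\leq E\leq F$, and a homomorphism $E\to Q$ that induces $q$ and is still called $q$, such that
\begin{equation}\label{eq:mal}
h\in F_0,\quad q(h)\neq1,\quad g\in F,\quad ghg^{-1}\in F_j\qquad\Longrightarrow\qquad j=0\ \text{ and }\ g\in E.
\end{equation}
\end{lemma}

\begin{proof}
The subgroup $\ker q$ is separable in $G$ and has finite index in $H_0$. So there is a finite-index normal subgroup $K$ of $G$ with $K\cap H_0\leq\ker q$. Extend $q$ to $H_0K$ by setting $q(K)=1$, and then by continuity to the closure $\overline{H_0K}$, an open subgroup of $\widehat G$.

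The set $C=\{h\in\overline{H_0}: q(h)\neq1\}$ is compact. Hence so are
$$C_0=\{ghg^{-1}: h\in C,\ g\in\widehat G\setminus\overline{H_0K}\}\quad\text{and}\quad C_j=\{ghg^{-1}: h\in C,\ g\in\widehat G\}\ \text{ for } j>0.$$
By malnormality in $\widehat G$, we have $C_j\cap\overline{H_j}=\emptyset$ for all $j$. Disjoint compact subsets of a profinite group have disjoint images modulo any sufficiently small open normal subgroup. Choose such a subgroup inside $\overline K$, working for all $j$. Let $F$ be the quotient, and $E$ the image of $\overline{H_0K}$.
\end{proof}

\subsection{Counting fixed points}\label{sec:burnside}

The \emph{Burnside ring} $A(F)$ of a finite group $F$ consists of the formal differences of finite $F$-sets, with disjoint union and cartesian product as operations. The isomorphism classes of transitive $F$-sets form a basis. Each subgroup $L\leq F$ defines a ring homomorphism
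$$\varphi_L\colon A(F)\to\matZ,$$
the \emph{mark} at $L$, which counts the points fixed by $L$. An element of $A(F)$ is determined by its marks. For $E\leq F$, the induction $S\mapsto F\times_ES$ satisfies
\begin{equation}\label{eq:ind}
\varphi_L\big(\ind_E^F z\big)=\sum_{\substack{gE\in F/E\\ g^{-1}Lg\leq E}}\varphi_{g^{-1}Lg}(z).
\end{equation}

For a prime $p$, let $O^p(L)$ be the smallest normal subgroup of $L$ with quotient a $p$-group (the trivial group counts as a $p$-group). Note that $q(O^p(L))=O^p(q(L))$ for every homomorphism $q$.

We will use Dress' theorem \cite{D} (see also \cite{Y}) in the following form. For every conjugation-invariant set $\calJ$ of subgroups of a finite group $E$, there is $e\in A(E)\otimes\matZ_{(p)}$ with
\begin{equation}\label{eq:dress}
\varphi_L(e)=1\ \text{ if } O^p(L)\in\calJ,\qquad \varphi_L(e)=0\ \text{ otherwise.}
\end{equation}
Here $\matZ_{(p)}$ is the ring of fractions with denominator prime to $p$.

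\begin{prop}\label{prop:extend}
In the setting of Lemma \ref{lem:F}, let $x\in A(Q)$ and let $p$ be a prime. There are $y\in A(F)$ and an integer $m>0$ prime to $p$ such that, for all $j$ and all $L\leq F_j$,
$$\varphi_L(y)=\begin{cases} m\,\varphi_{q(L)}(x)&\text{if $j=0$ and $q(L)$ is not a $p$-group,}\\ 0&\text{otherwise.}\end{cases}$$
\end{prop}

\begin{proof}
Let $\calJ$ consist of the $E$-conjugates of the subgroups $J\leq F_0$ with $q(J)\neq1$. Take $e$ as in \eqref{eq:dress}, and $m>0$ prime to $p$ with $me\in A(E)$. Pull $x$ back to $q^*x\in A(E)$ and set
$$y=\ind_E^F(me\cdot q^*x).$$

Given $L\leq F_j$, we compute $\varphi_L(y)$ by \eqref{eq:ind}. If the coset $gE$ gives a non-zero term, then $g^{-1}O^p(L)g\in\calJ$. After changing $g$ within its coset, this subgroup lies in $F_0$ and contains some $h$ with $q(h)\neq1$. Since $ghg^{-1}\in L\leq F_j$, by \eqref{eq:mal} we get $j=0$ and $g\in E$.

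So $\varphi_L(y)=0$ if $j>0$. If $j=0$ only the trivial coset can contribute, and
$$\varphi_L(y)=m\,\varphi_L(e)\,\varphi_{q(L)}(x).$$
Finally, for $L\leq F_0$ we have $O^p(L)\in\calJ$ exactly when $O^p(q(L))\neq1$, that is, when $q(L)$ is not a $p$-group.
\end{proof}

\section{The gluing}\label{sec:gluing}

We now turn Proposition \ref{prop:extend} into manifolds. In Section \ref{sec:unoriented} we use the prime $2$ alone and ignore orientations. In Section \ref{sec:oriented} we use all primes and keep track of them.

A finite $F$-set $\Omega$ determines a possibly disconnected cover $X_\Omega$ of $X$. Its boundary components over $N_j$ correspond to the $F_j$-orbits in $\Omega$, and isomorphic orbits give isomorphic covers of $N_j$. The component given by the orbit $F_j/L$ has deck group $\Norm_{F_j}(L)/L$, which acts on it freely and isometrically.

There are two ways to get rid of boundary components of a hyperbolic manifold. We can glue two of them by an isometry, or glue one to itself by a fixed-point free isometric involution. In both cases each new interior point has a neighbourhood made of two half-balls, so the result is again hyperbolic. An orientation survives if the gluing map reverses the boundary orientation.

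\subsection{Closing up by involutions}\label{sec:unoriented}

The involutions come from the next observation.

\begin{lemma}\label{lem:parity}
Let $B$ be a finite group and $T$ a finite $B$-set whose marks are all even. If the orbit $B/L$ occurs in $T$ an odd number of times, then $\Norm_B(L)/L$ has even order.
\end{lemma}

\begin{proof}
The group $\Norm_B(L)/L$ acts freely on $B/L$, commuting with $B$. If its order is even, all the marks of $B/L$ are therefore even. Remove from $T$ all the orbits of this kind, and as many pairs of isomorphic orbits as possible. What is left is a set $T'$ with even marks and pairwise non-isomorphic orbits.

Suppose that $T'\neq\emptyset$, and take an orbit $B/L$ in $T'$ with $|L|$ maximal. Then $L$ fixes no point in the other orbits, so $\varphi_L(T')=|\Norm_B(L)/L|$ is odd. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:unoriented}
Let $M\to N$ be a cover of degree $d$. If $d$ is even, $M$ bounds geometrically. If $d$ is odd, $M\sqcup N$ is the boundary of a possibly disconnected hyperbolic manifold.
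\end{prop}

\begin{proof}
Let $S$ be a fibre of the cover and $q\colon H_0\to Q$ the monodromy action on $S$. Apply Lemma \ref{lem:F}, and then Proposition \ref{prop:extend} with $p=2$ and
$$x=[S]-d\,[\mathrm{point}].$$
If $P\leq Q$ is a $2$-group, then $\varphi_P(x)=|S^P|-|S|$ is even. Since $m$ is odd, the resulting $y$ satisfies
\begin{equation}\label{eq:mod2}
\varphi_L(y)\equiv\varphi_L(S)+d\ \text{ for all } L\leq F_0,\qquad \varphi_L(y)\equiv0\ \text{ for all } L\leq F_j,\ j>0,
\end{equation}
modulo $2$. Here $S$ is seen as an $F_0$-set.

Write $y=[\Omega_+]-[\Omega_-]$. Let $\Omega$ be the disjoint union of $\Omega_+$, $\Omega_-$, two copies of $F\times_{F_0}S$, and two fixed points. Then $\Omega$ satisfies \eqref{eq:mod2} in place of $y$. Thanks to the added copies, we can set aside one $F_0$-orbit isomorphic to $S$ and, if $d$ is odd, one further $F_0$-orbit consisting of a point. These correspond to a copy of $M$ and, if $d$ is odd, a copy of $N$ in $\partial X_\Omega$.

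By \eqref{eq:mod2}, the rest of the $F_0$-set $\Omega$ has only even marks, and so does the $F_j$-set $\Omega$ for $j>0$. By Lemma \ref{lem:parity}, the other components of $\partial X_\Omega$ split into isometric pairs and components with deck group of even order. Glue together the two members of each pair, and glue each of the latter components to itself by a deck transformation of order two. The boundary is now $M$ or $M\sqcup N$, and we discard the closed components.
\end{proof}

If $d$ is odd and one of $M$ and $N$ bounds geometrically, we can cap it off, and the other one bounds too. This proves item \eqref{it:even} of the theorem.

\subsection{Keeping an orientation}\label{sec:oriented}

Suppose that $N$ is oriented. Its covers get the lifted orientation, and a minus sign denotes the opposite one.

\begin{prop}\label{prop:oriented}
Let $q\colon\pi_1(N)\to Q$ be a homomorphism to a finite group. Let $S,S'$ be finite $Q$-sets of the same cardinality, and $M,M'$ the associated, possibly disconnected, covers of $N$. Then for some $m>0$ the union of $m$ copies of $M\sqcup-M'$ is the oriented boundary of a possibly disconnected hyperbolic manifold.

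If $\varphi_P(S)=\varphi_P(S')$ for all $P\leq Q$ of prime-power order, we can take $m=1$.
\end{prop}

\begin{proof}
Orient $X$ so as to induce the given orientation on $N$, apply Lemma \ref{lem:F}, and put $x=[S]-[S']$. Consider the integers $m$ for which some $y\in A(F)$ restricts to $m\,q^*x$ on $F_0$, and to $0$ on $F_j$ for $j>0$. They form an ideal of $\matZ$.

If the marks of $x$ vanish on all the $p$-subgroups of $Q$, this ideal contains an integer prime to $p$, by Proposition \ref{prop:extend}. Since $|S|=|S'|$, this happens whenever $p$ does not divide $|Q|$, so the ideal is non-zero. Under the additional hypothesis it happens for all $p$, so the ideal is $\matZ$.

Take $m>0$ in the ideal and write the corresponding $y$ as $[\Omega_+]-[\Omega_-]$. Add $m$ copies of $F\times_{F_0}S$ to both sets. Then there is an $F_0$-set $T$ such that
$$\Omega_+\cong mS\sqcup T\quad\text{and}\quad\Omega_-\cong mS'\sqcup T$$
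as $F_0$-sets, while $\Omega_+\cong\Omega_-$ as $F_j$-sets for $j>0$. Glue $X_{\Omega_+}$ to $-X_{\Omega_-}$ along the components given by $T$, and along all those lying over $N_j$ for $j>0$.
\end{proof}

To close up in an orientable way we need orientation covers. Their existence is known \cite{LR2,CK}, and we include a short argument.

\begin{lemma}\label{lem:nonor}
Let $\matH^n/\Gamma_0$ be admissible. There is a torsion-free lattice $\Gamma^-$ containing orientation-reversing elements, whose orientation-preserving subgroup $\Gamma$ is a finite-index subgroup of $\Gamma_0$.
\end{lemma}

\begin{proof}
We may suppose $f$ diagonal, so that the lattice $\Lambda_0=\Ort(f,R_k)\cap\Isom(\matH^n)$ contains a reflection $\tau$. Let $\Gamma_*\leq\Gamma_0$ be an orientation-preserving, finite-index, normal subgroup of $\Lambda_0$. Since $\Gamma_*$ is torsion free, the finite-order elements of $\tau\Gamma_*$ are involutions. Not all elements of $\tau\Gamma_*$ are involutions, for otherwise conjugation by $\tau$ would invert each element of $\Gamma_*$, which would be abelian. So some $\sigma\in\tau\Gamma_*$ has infinite order.

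By separability of $\langle\sigma^4\rangle$, there is a finite-index normal subgroup $K\leq\Gamma_*$ of $\Lambda_0$ with $\sigma^2\notin\langle\sigma^4\rangle K$. Thus $\sigma^2$ has even order modulo $K$. Put $\Gamma^-=\langle\sigma\rangle K$, so that $\Gamma=\langle\sigma^2\rangle K\leq\Gamma_*$. A non-trivial torsion element of $\Gamma^-$ would be an involution in $\sigma^iK$ with $i$ odd. This would give $\sigma^{2i}\in K$, which is false.
\end{proof}

Let now $N=\matH^n/\Gamma_0$ be oriented, and let $d$ be the degree of its cover $M'=\matH^n/\Gamma$. Apply Proposition \ref{prop:oriented} to $M'$ and to the union $M$ of $d$ copies of $N$. Close up each copy of $M'$ by the deck involution of $M'\to\matH^n/\Gamma^-$, which reverses the orientation. Any component of the result with non-empty boundary proves item \eqref{it:torsion}.

\section{The asymmetric manifolds}\label{sec:asym}

To prove \eqref{it:asym}, we build two covers $M$ and $M'$ to which Proposition \ref{prop:oriented} applies with $m=1$. The first will have no symmetry, and the second will be an orientation cover. We prepare the finite groups in Section \ref{sec:pair} and the homomorphisms onto them in Section \ref{sec:free}. The covers are built in Section \ref{sec:M}.

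\subsection{Two subgroups}\label{sec:pair}

Let $Q=\Symp_{2\ell}(\matF_2)$ with $\ell\geq7$. This group is simple, and all its automorphisms are inner.

\begin{lemma}\label{lem:pair}
There are two non-conjugate, self-normalising, proper subgroups $U,U'<Q$ such that $\varphi_P(Q/U)=\varphi_P(Q/U')$ for all $P\leq Q$ of prime-power order.
\end{lemma}

\begin{proof}
We first find such a pair in the alternating group $\Alt_8$. Let $U_0\cong\GL_3(\matF_2)$ fix one letter, and act on the other seven as the automorphism group of the Fano plane. It lies in $\Alt_8$ because it is simple. Its normaliser in $\Sym_8$ fixes the same letter. It also preserves the set of lines, since $U_0$ has two orbits on the triples of the plane, of sizes $7$ and $28$. So this normaliser is $U_0$. Hence, for a transposition $t$, the groups $U_0$ and $U_0'=tU_0t$ are self-normalising and not conjugate in $\Alt_8$.

Let $P\leq\Alt_8$ have prime-power order. If $P$ is not $\Sym_8$-conjugate into $U_0$, it fixes no point of $\Alt_8/U_0$ or $\Alt_8/U_0'$. Otherwise, $P$ is normalised by an odd permutation. Indeed, a $2$- or $3$-subgroup of $U_0$ fixes two letters and so commutes with a transposition, while a subgroup of order $7$ is normalised by a $6$-cycle. Thus $tPt$ is $\Alt_8$-conjugate to $P$, and
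$$\varphi_P(\Alt_8/U_0')=\varphi_{tPt}(\Alt_8/U_0)=\varphi_P(\Alt_8/U_0).$$

Now recall that $\Alt_8\cong\GL_4(\matF_2)$. The stabiliser in $Q$ of a totally isotropic $4$-dimensional subspace is a maximal subgroup
$$\Pi=V\rtimes\big(\GL_4(\matF_2)\times\Symp_{2\ell-8}(\matF_2)\big),$$
where $V$ is a non-trivial $2$-group. Let $U,U'<\Pi$ be the preimages of $U_0,U_0'$. The largest normal $2$-subgroup of both is $V$. So an element of $Q$ conjugating one of them to itself or to the other lies in $\Norm_Q(V)=\Pi$. It follows that $U$ and $U'$ are self-normalising and not conjugate. The marks of $\Pi/U$ and $\Pi/U'$ agree on subgroups of prime-power order, and by \eqref{eq:ind} so do those of $Q/U$ and $Q/U'$.
\end{proof}

\subsection{Free quotients}\label{sec:free}

Take $\Gamma<\Gamma^-$ from Lemma \ref{lem:nonor}. The normaliser $\Delta$ of $\Gamma$ in $\Isom(\matH^n)$ is a lattice containing $\Gamma^-$. Let $g_1=1,g_2,\ldots,g_s$ represent the cosets of $\Gamma$ in $\Delta$, and note that $s\geq2$.

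We regard isometries as matrices in $\Ort(f,\matR)$. For a subgroup $L\leq\Gamma$, let $\calO(L)$ be the ring of the integer linear combinations of its elements. It is a free abelian group of finite rank, because the entries of the elements of $\Gamma$ lie in $k$ and have bounded denominators.

\begin{lemma}\label{lem:free}
There are a finite-index normal subgroup $\Gamma_1\leq\Gamma$ of $\Delta$, an element $w\in\Gamma_1$, and surjections $\rho_2,\ldots,\rho_s$ from $\Gamma_1$ to non-abelian free groups, such that:
\begin{enumerate}
\item[(i)] $\rho_i$ kills all the $\Gamma$-conjugates of $w$, but not $g_iwg_i^{-1}$;
\item[(ii)] $\calO(L)$ has finite index in $\calO(\Gamma_1)$ whenever $L$ has finite index in $\Gamma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $\Gamma$ normalises no non-trivial finite subgroup of $\Delta$, since it preserves no proper subspace of $\matH^n$. By \cite[Lemma 5.6]{H}, it thus contains a loxodromic $\gamma$ whose axis has stabiliser exactly $\langle\gamma\rangle$ in $\Delta$. The axes of the elements $\gamma_i=g_i\gamma g_i^{-1}$ then lie in distinct $\Gamma$-orbits, and the $\langle\gamma_i\rangle$ form a malnormal family in $\Gamma$.

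Consider $\overline\Gamma=\Gamma/\langle\!\langle\gamma^a\rangle\!\rangle$, with $a>1$ large and sufficiently divisible. By Wise's malnormal special quotient theorem \cite{W,AGM}, it is hyperbolic and virtually compact special. By the Dehn filling theorem \cite{O}, the groups $\matZ/a\matZ,\langle\gamma_2\rangle,\ldots,\langle\gamma_s\rangle$ inject in $\overline\Gamma$, which is hyperbolic relative to them. In particular, for $i\geq2$ the image of $\langle\gamma_i\rangle$ is infinite, proper and almost malnormal, so $\overline\Gamma$ is non-elementary.

Fix $i\geq2$. A non-trivial power of the image of $\gamma_i$ lies in a quasiconvex free group of rank two, inside a compact special finite-index subgroup of $\overline\Gamma$. This free group is a virtual retract. Pulling the retraction back, we get a surjection $\rho_i$ from a finite-index subgroup of $\Gamma$ to a non-abelian free group. It kills the elements of $\langle\!\langle\gamma^a\rangle\!\rangle$ in its domain, and no non-trivial power of $\gamma_i$.

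Choose a finite-index subgroup $L_0\leq\Gamma$ that minimises the rank of $\calO(L_0)$. Let $\Gamma_1$ be a finite-index normal subgroup of $\Delta$ contained in $L_0$ and in the domains of all the $\rho_i$. Then (ii) holds. Restrict each $\rho_i$ to $\Gamma_1$; its image is still free and non-abelian. Finally, (i) holds for $w=\gamma^{a[\Delta:\Gamma_1]}$.
\end{proof}

A cover of an arithmetic manifold can have isometries that are not lifts of isometries of the base. The next lemma excludes this for the covers we need. Note that $\Gamma_1$ does not depend on $\ell$.

\begin{lemma}\label{lem:hidden}
The following holds for all large $\ell$. Let $R$ be a normal subgroup of $\Gamma_1$ such that $\Gamma_1/R$ is a finite power of $Q$, and let $R\leq L\leq\Gamma$ with $L\Gamma_1=\Gamma$. Then every isometry of $\matH^n$ that normalises $L$ belongs to $\Delta$.
\end{lemma}

\begin{proof}
Let $D$ be the rank of $\calO(\Gamma_1)$, and suppose that $\ell>2D$. We claim that $Q$ is not a subquotient of $\GL_D(\matZ/c\matZ)$ for any $c>0$. Otherwise, being simple and non-abelian, it would be a subquotient of $\GL_D(\matF_p)$ for some prime $p$. Take $p'\in\{2,3\}$ different from $p$. Since $Q$ contains $\Symp_2(\matF_2)^\ell\cong\Sym_3^\ell$, some $p'$-subgroup of $\GL_D(\matF_p)$ would surject onto $(\matZ/p'\matZ)^\ell$. Such a subgroup is monomial over $\overline{\matF}_p$. So it is an extension of a subgroup of $\Sym_D$ by a finite diagonal group, and is generated by $2D$ elements. This proves the claim.

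By Lemma \ref{lem:free}(ii), we have $c\,\calO(\Gamma_1)\subset\calO(R)$ for some $c>0$. The units of the ring $\calO(\Gamma_1)/c\,\calO(\Gamma_1)$ embed in $\GL_D(\matZ/c\matZ)$. The image of $\Gamma_1$ in this group, modulo the image of $R$, is a quotient of a power of $Q$, so it is trivial by the claim. Thus $\Gamma_1\subset R+c\,\calO(\Gamma_1)\subset\calO(R)$. Since $L\Gamma_1=\Gamma$, we get
$$\calO(L)=\calO(\Gamma).$$

The isometries that are units of $\calO(\Gamma)$ form a group containing $\Gamma$. It is discrete, because it lies in $\Ort(f,k)$ with bounded denominators and the other conjugates of $f$ are definite. Its normaliser $\Lambda$ in $\Isom(\matH^n)$ is therefore a lattice containing $\Gamma$, independent of $\ell$. Put $b=[\Lambda:\Gamma]$, and suppose also that $|Q|>b!$.

If $g$ normalises $L$, it normalises $\calO(L)=\calO(\Gamma)$, so $g\in\Lambda$. The group $\Gamma_1\cap g\Gamma g^{-1}$ contains $R$ and has index at most $b$ in $\Gamma_1$. Its normal core in $\Gamma_1$ contains $R$ and has index less than $|Q|$, so it is the whole of $\Gamma_1$. Hence $g\Gamma g^{-1}$ contains $L\Gamma_1=\Gamma$. The two lattices have the same covolume, so they coincide.
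\end{proof}

\subsection{The two covers}\label{sec:M}

We use the following consequence of \cite{DPSS}. Given a non-trivial element of a finitely generated non-abelian free group, every large enough non-abelian finite simple group is a quotient in which that element survives. So for large $\ell$ we can compose each $\rho_i$ with a surjection onto $Q$, and get surjections
$$\alpha_2,\ldots,\alpha_s\colon\Gamma_1\to Q$$
that still satisfy Lemma \ref{lem:free}(i).

Let $I$ be the set of the $\Gamma$-conjugates of the groups $\ker\alpha_i$, and $I^*\supset I$ the set of their $\Delta$-conjugates. These are finite sets of normal subgroups of $\Gamma_1$, and $\Delta$ acts on $I^*$. All the members of $I$ contain $w$. If $g_i$ preserves $I$, they all contain $g_iwg_i^{-1}$ too, and this forces $i=1$. Therefore
\begin{equation}\label{eq:stab}
\text{the stabiliser of $I$ in $\Delta$ is $\Gamma$.}
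\end{equation}

Let $R$ be the intersection of the members of $I^*$. As $Q$ is simple and non-abelian, $\Gamma_1/R\cong Q^{I^*}$. Conjugation gives a homomorphism
$$q\colon\Delta\to\Aut\big(Q^{I^*}\big)=Q^{I^*}\rtimes\Sym(I^*),$$
which maps $\Gamma_1$ onto $Q^{I^*}$. Recall Lemma \ref{lem:pair}, and set
$$S=(Q/U)^{I}\times(Q/U')^{I^*\setminus I},\qquad S'=(Q/U')^{I^*}.$$
The whole semidirect product acts on $S'$, and its subgroup preserving $I$ acts on $S$. So $S'$ is a $\Delta$-set and $S$ is a $\Gamma$-set, and $\Gamma_1$ is transitive on both. Let $M$ and $M'$ be the corresponding covers of the orientable admissible manifold $\matH^n/\Gamma$.

\begin{prop}\label{prop:M}
For all large $\ell$, the manifold $M$ has trivial isometry group, and bounds geometrically and orientably.
\end{prop}

\begin{proof}
Let $P\leq q(\Gamma)$ have prime-power order. Choose one index $i$ in each $P$-orbit of $I^*$, and let $P_i\leq Q$ be the group induced on the $i$-th coordinate by the stabiliser of $i$ in $P$. A point of $S$ or $S'$ fixed by $P$ is determined by the chosen coordinates, and these can be arbitrary fixed points of the groups $P_i$. So $\varphi_P(S)=\varphi_P(S')$ by Lemma \ref{lem:pair}. By Proposition \ref{prop:oriented}, $M\sqcup-M'$ is the boundary of a possibly disconnected oriented hyperbolic manifold.

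The action of $\Gamma$ on $S'$ extends to $\Gamma^-\leq\Delta$. Hence $M'$ is the orientation double cover of the cover of $\matH^n/\Gamma^-$ given by $S'$. We close $M'$ up by the deck involution, and find that $M$ bounds geometrically and orientably.

Now write $M=\matH^n/L$, where $L$ is the stabiliser in $\Gamma$ of the base point of $S$. Then $R\leq L$ and $L\Gamma_1=\Gamma$, and $L\cap\Gamma_1$ is the preimage in $\Gamma_1$ of
$$Y=U^{I}\times(U')^{I^*\setminus I}<Q^{I^*}.$$
Let $g$ be an isometry normalising $L$. By Lemma \ref{lem:hidden} we have $g\in\Delta$, so $g$ normalises $L\cap\Gamma_1$ and $q(g)$ normalises $Y$. Since $U$ and $U'$ are not conjugate, $g$ preserves $I$, and so $g\in\Gamma$ by \eqref{eq:stab}. Multiplying by an element of $L$, we may suppose that $g\in\Gamma_1$. Since $U$ and $U'$ are self-normalising, $q(g)\in Y$, that is, $g\in L$. Thus $L$ is its own normaliser, and $\Isom(M)$ is trivial.
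\end{proof}

The manifold $M$ covers $N=\matH^n/\Gamma_0$, with a degree that tends to infinity with $\ell$. This proves item \eqref{it:asym} and completes the proof of the theorem.

\begin{rem}
Propositions \ref{prop:unoriented} and \ref{prop:oriented} use arithmeticity only through Lemma \ref{lem:X}. So item \eqref{it:even} holds for any boundary component $N$ of a hyperbolic manifold with virtually compact special fundamental group. For $n=2$ the condition on the group is automatic \cite{A,W}. In particular, if a closed hyperbolic surface bounds geometrically, then so do all its finite covers.
\end{rem}

\end{document}
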